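\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Null-form wave equations: a short proof]
{A short proof of global existence for null-form wave equations on small asymptotically Euclidean manifolds}
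\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang and Yu on global existence for multiple-speed quasilinear wave systems with the null condition on $(\R^3,\gm)$, where $\gm$ is a small short-range perturbation of the Euclidean metric. Decay comes from computing the divergence and curl of the Lorentz boosts. One multiplier yields all the energy and local energy bounds, and one pointwise inequality covers all interactions, resonant or not. The proof also replaces the exponential smallness condition on the data by a polynomial one.
\end{abstract}

\keywords{null condition; multiple speeds; asymptotically Euclidean manifold; local energy estimates; Lorentz boosts}
\subjclass[2020]{35L72, 58J45, 35L05}

\maketitle

\section{Introduction}

We study small solutions $u:[0,\infty)\times\R^3\to\R^M$ of the Cauchy problem
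\begin{equation}\label{pde}
\begin{cases}
\pt^2u^I-c_I^2\Delta_\gm u^I=N^I(u,u),\qquad I=1,\dots,M,\\
u(0)=u_0,\quad \pt u(0)=u_1.
\end{cases}
\end{equation}
The speeds $c_I$ are positive and distinct, $N$ is a quadratic quasilinear term with the null condition, and $\gm$ is close to the Euclidean metric. Wang and Yu \cite{WY} proved that such solutions are global. Our aim is to reprove their main theorem by a simpler argument.

For the flat metric and one speed, global existence is due to Christodoulou \cite{Ch} and Klainerman \cite{Kl86}. With several speeds, no Lorentz boost commutes with the whole system. This case was treated by Yokoyama \cite{Yo} using the fundamental solution, and by Sideris and Tu \cite{ST} and Hidano \cite{Hi} using the weighted $L^2$ estimate of Klainerman and Sideris \cite{KS}. Metcalfe and Sogge \cite{MS07} combined that estimate with local energy estimates in exterior domains. Lindblad, Nakamura and Sogge \cite{LNS} shortened the flat proof by adding a space-time estimate for derivatives tangent to the light cones. The more recent proofs in \cite{FM,ZZ} avoid decay in time, and concern the flat metric with one speed.

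The proof in \cite{WY} follows \cite{ST,Hi}. It uses the Klainerman--Sideris norms, five weighted Sobolev inequalities, and the local energy estimate of \cite{HWY} with its dyadic family of multipliers. The lower order energy is then estimated separately inside the cones, for nonresonant interactions and for resonant ones, with the derivatives distributed differently in each case. We use one weighted Sobolev inequality, one multiplier, and no such division into cases. We quote only the inequalities of Hardy and Sobolev and the local theory of symmetric hyperbolic systems.

We keep most of the notation of \cite{WY}. Write $x^0=t$, $r=|x|$, $\jr=(1+r^2)^{1/2}$ and $\pa=(\pt,\nabla)$. The indices $\lambda,\mu,\nu,\sigma$ run from $0$ to $3$, the indices $i,j$ run from $1$ to $3$, and $\al,\be,\ga$ are multi-indices. Repeated indices are summed unless the context fixes them. Set
\[
\Omega_{ij}=x^i\pa_j-x^j\pa_i,\qquad S=t\pt+r\pa_r,\qquad \Ga=(\Ga_0,\dots,\Ga_7)=(\pa,\Omega,S).
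\]
The metric $\gm=g_{ij}(x)dx^idx^j$ is smooth, and for some $\rho>1$ and small $\de$,
\begin{equation}\tag{H}\label{H}
|\nabla^\al(g_{ij}-\de_{ij})|\le C_\al\,\de\,\jr^{-\rho-|\al|}\quad\text{for all }\al.
\end{equation}
Its Laplacian is $\Delta_\gm=g^{-1/2}\pa_ig^{1/2}g^{ij}\pa_j$, where $g=\det(g_{ij})$. The nonlinearity is $N=Q+R$, with constant coefficients:
\begin{equation}\label{non}
Q^I(u,v)=Q^{I,\lambda\mu\nu}_{JK}\pa_\lambda u^J\pa_\mu\pa_\nu v^K,\qquad
R^I(u,v)=R^{I,\lambda\mu}_{JK}\pa_\lambda u^J\pa_\mu v^K.
\end{equation}
We assume the symmetry condition
\begin{equation}\label{sym}
Q^{I,\lambda\mu\nu}_{JK}=Q^{I,\lambda\nu\mu}_{JK}=Q^{K,\lambda\mu\nu}_{JI},
\end{equation}
and, for each $I$, the null condition
\begin{equation}\label{null}
Q^{I,\lambda\mu\nu}_{II}\xi_\lambda\xi_\mu\xi_\nu=R^{I,\lambda\mu}_{II}\xi_\lambda\xi_\mu=0
\quad\text{whenever}\quad \xi_0^2=c_I^2(\xi_1^2+\xi_2^2+\xi_3^2).
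\end{equation}

With $\mu'=\min(2\rho-1,3)/4$, the energies and local energies are
\begin{align*}
E_m(u(t))&=\frac12\sum_{|\al|\le m-1}\|\pa\Ga^\al u(t)\|_{L^2}^2,\\
LE_m(t)&=\sum_{I=1}^M\sum_{|\al|\le m-1}\int_0^t\Big\|r^{-1/4}\jr^{-\mu'}\Big(|\pa\Ga^\al u^I|+\frac{|\Ga^\al u^I|}{r}\Big)\Big\|_{L^2}^2\,d\tau .
\end{align*}
At $t=0$, higher time derivatives are computed from the equation. Let $\Lambda=(\nabla,\Omega,r\pa_r)$, and let $H^m_\Lambda$ consist of the functions $\psi$ with $\Lambda^\al\psi\in L^2$ for $|\al|\le m$. Let $\dot H^m_\Ga(T)$ be the closure of $C^\infty([0,T);C_0^\infty(\R^3))$ in the norm $\sup_{t<T}E_m^{1/2}$. As usual for such homogeneous spaces, the additive constant in $u_0$ and $u(t)$ is fixed by requiring that they lie in $L^6$.

\begin{theorem}\label{thm}
Let $\rho>1$, $\ka\ge9$ and $\eta=\ka-2$, and assume \eqref{H}, \eqref{sym} and \eqref{null}. There are $\de_0,\ep_0>0$ and $C_*\ge1$ with the following property. If $\de\le\de_0$, $\ep\le\ep_0$, $\pa u(0)\in H^{\ka-1}_\Lambda$ and
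\begin{equation}\label{small}
E_\eta^{1/2}(u(0))\big(1+E_\ka^{1/2}(u(0))\big)<\ep,
\end{equation}
then \eqref{pde} has a unique global solution with $u\in\dot H^\ka_\Ga(T)$ for all $T>0$. For all $t\ge0$,
\begin{equation}\label{bounds}
\begin{aligned}
E_\eta(u(t))+LE_\eta(t)&\le C_*E_\eta(u(0)),\\
E_\ka(u(t))+LE_\ka(t)&\le C_*E_\ka(u(0))\,\jt^{C_*\ep}.
\end{aligned}
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{WY}. The hypothesis there is
\[
E_\eta^{1/2}(u(0))\exp\big(C_0E_\ka^{1/2}(u(0))\big)<\ep
\]
with $C_0$ large, which implies \eqref{small}. The conclusion there is \eqref{bounds} with a multiple of $\ep$ on the right of the first line, and $E_\eta(u(0))<\ep^2$. We do not discuss the time-dependent metrics in the appendix of \cite{WY}.

The following remarks describe the proof and the origin of its ingredients.

\begin{remark}
We never commute the equation with a boost, but we do estimate boosts. The three boosts of speed $c$ applied to $v$ form the vector field $t\nabla v+c^{-2}x\,\pt v$. Its curl and divergence involve only $\pa v$, $\pa\Ga v$ and $t(\pt^2-c^2\Delta)v$, so its gradient is controlled in $L^2$ (Lemma \ref{divcurl}). This is a reformulation of the Klainerman--Sideris estimate \cite{KS}, and the idea of combining $S$ with the equation to obtain an elliptic estimate is theirs; see also \cite{STh,KW}. We have not seen the present form elsewhere. Its advantage is that the unweighted Sobolev inequalities and Klainerman's pointwise identities \cite{Kl85} apply to it directly.
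\end{remark}

\begin{remark}
The scheme of a bounded lower energy and a slowly growing higher energy is that of \cite{ST,WY}. The multiplier is of Morawetz type \cite{Mo}, in the form developed in \cite{St,MS06,HWY}. We choose its profile to be a primitive of the weight in $LE_m$, and add a large multiple of $\pt$.
\end{remark}

\begin{remark}
We estimate the cubic terms in the lower energy inequality twice. Without the null condition they are $O(\jt^{-1}E_\eta^{3/2})$. With it they are $O(\jt^{-4/3}E_\ka^{3/2})$, where all three factors are simply bounded by the higher energy. A crude bound of this kind is used in \cite{LNS}, where $E_\ka(u(0))$ is small. Here $E_\ka(u(0))$ may be large, and we close the argument with a geometric mean of the two bounds. This removes the need to distribute derivatives, and it leads to \eqref{small}.
\end{remark}

\section{Preliminaries}

Until the last step of the proof, $u$ and $v$ are smooth, with compact support in $x$ on bounded time intervals. Implicit constants depend only on $\ka$, $\rho$, the speeds, the coefficients in \eqref{non} and the constants $C_\al$. Replacing $\rho$ by $\min(\rho,2)$ preserves \eqref{H} and $LE_m$, so we assume $1<\rho\le2$.

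For $\R^M$-valued $v$ define
\begin{gather*}
(\Box v)^I=(\pt^2-c_I^2\Delta)v^I,\qquad (Bv)^I=t\nabla v^I+c_I^{-2}x\,\pt v^I,\\
Zv=(v,\Ga v,Bv),\qquad Dv=(\pa v,v/r).
\end{gather*}
For an operator $Y$, such as $\pa$, $D$, $Z$ or $\nabla Z$, we write
\[
|Yu|_k=\sum_{|\al|\le k}|Y\Ga^\al u|,\qquad \|Yu\|_{k,p}=\big\||Yu|_k\big\|_{L^p(\R^3)} .
\]
We abbreviate $E_m=E_m(u(t))$. The fields $\Ga$ span a Lie algebra, and $[\Ga,\pa]$ is a constant linear combination of the $\pa_\mu$. Thus, for example, $|\pa^2u|_{k}\les|\pa u|_{k+1}$ and $|Z\pa u|_k\les|Zu|_{k+1}$.

\subsection{Commutation and null forms}

Call $P$ \emph{admissible} if it acts on each component as $a^{ij}(x)\pa_i\pa_j+b^i(x)\pa_i$, where
\[
|\nabla^\al a|+\jr|\nabla^\al b|\les_\al\de\jr^{-\rho-|\al|}\quad\text{for all }\al.
\]
By \eqref{H}, the operator $(P_0v)^I=c_I^2(\Delta_\gm-\Delta)v^I$ is admissible. The equation reads $\Box u=P_0u+N(u,u)$. The next lemma is standard; compare \cite{ST,WY}.

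\begin{lemma}\label{comm}
If $u$ solves \eqref{pde}, then $v=\Ga^\al u$ satisfies
\begin{equation}\label{commuted}
\Box v=P_0v+Q(u,v)+\sum_{|\be|<|\al|}P_\be\Ga^\be u+\sum_{|\be|+|\ga|\le|\al|}N_{\be\ga}(\Ga^\be u,\Ga^\ga u).
\end{equation}
Here each $P_\be$ is admissible, each $N_{\be\ga}$ has the form \eqref{non} and satisfies \eqref{null}, and $N_{\be\ga}$ has no quasilinear part when $|\ga|=|\al|$.
\end{lemma}

\begin{proof}
We have $\Box\pa=\pa\Box$, $\Box\Omega=\Omega\Box$ and $\Box S=(S+2)\Box$. If $P$ is admissible, so is $[\Ga,P]$. If $N$ is any nonlinearity satisfying \eqref{non} and \eqref{null}, so is
\[
N'(u,v)=\Ga N(u,v)-N(\Ga u,v)-N(u,\Ga v).
\]
Indeed, $N'=0$ for translations, and $N'=-3Q-2R$ for scaling. For a rotation, the polynomials in \eqref{null} are differentiated along a rotation in $\xi$, which preserves each null cone. Now induct on $|\al|$.
\end{proof}

\subsection{Estimates for null forms}

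From $t\nabla v^I=(Bv)^I-c_I^{-2}x\,\pt v^I$ and $t\pt v=Sv-x\cdot\nabla v$ we get
\begin{equation}\label{tr}
\jt|\pa v|\les|Zv|+r|\pa v| .
\end{equation}
The next lemma says that, up to a decaying error, at most one component is present at any point, and its gradient is null.

\begin{lemma}\label{polar}
At each $(t,x)$ with $t\ge0$ and $x\ne0$ there are uniformly bounded vectors $\xi^1,\dots,\xi^M\in\R^4$ with the following properties. At most one of them is nonzero, $\xi^I$ lies on the cone in \eqref{null}, and for every $v$ and every $I$,
\begin{equation}\label{polar1}
|\pa_\mu v^I-\xi^I_\mu\pt v^I|\les\jt^{-1}|Zv|,\qquad
|\pa_\mu\pa_\nu v^I-\xi^I_\mu\xi^I_\nu\pt^2v^I|\les\jt^{-1}|Z\pa v| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=x/r$. Fix $\theta>0$ so that the regions $\{|r-c_It|<\theta t\}$ are disjoint. Put $\xi^I=(1,-\omega/c_I)$ in the $I$-th region, and $\xi^I=0$ outside it. Dropping the index $I$, we have
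\[
t(\nabla-\omega\pa_r)v=Bv-\omega(\omega\cdot Bv),\qquad
(ct\pm r)(c^{-1}\pt\pm\pa_r)v=Sv\pm c\,\omega\cdot Bv .
\]
The first identity, together with the second for the plus sign, gives $t|\nabla v+c^{-1}\omega\pt v|\les|Zv|$. Where $|r-ct|\ge\theta t$, the minus sign then gives $t|\pa v|\les|Zv|$. Since also $|\pa v|\le|Zv|$, this proves the first bound in \eqref{polar1}. The second follows from it, because at the given point
\[
\pa_\mu\pa_\nu v-\xi_\mu\xi_\nu\pt^2v=(\pa_\mu-\xi_\mu\pt)\pa_\nu v+\xi_\mu(\pa_\nu-\xi_\nu\pt)\pt v .\qedhere
\]
\end{proof}

\subsection{Sobolev-type inequalities}

For $\psi\in C_0^\infty(\R^3)$ we use the inequalities of Hardy and Sobolev,
\begin{equation}\label{sob}
\|\psi/r\|_{L^2}+\|\psi\|_{L^6}\les\|\nabla\psi\|_{L^2},\qquad
\|\psi\|_{L^\infty}\les\|\nabla\psi\|_{L^2}+\|\nabla^2\psi\|_{L^2},
\end{equation}
and the well-known weighted inequality
\begin{equation}\label{wsob}
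\|\jr\psi\|_{L^\infty}\les\sum_{|\al|\le2}\|(\nabla,\Omega)^\al\psi\|_{L^2}.
\end{equation}
The latter is the embedding $H^2\subset L^\infty$, applied to $\psi$ on the unit ball and to $r\psi(r\omega)$ on the cylinder $[1,\infty)\times\mathbb S^2$. By Hardy's inequality, $\|Du\|_{m-1,2}\les E_m^{1/2}$.

\subsection{Local energy estimates}

Let
\[
w(r)=r^{-1/2}(1+r)^{1/2-\rho},\qquad f(r)=\int_0^rw(s)\,ds,\qquad \phi=f/r .
\]
Then $LE_m(T)$ is comparable to $\int_0^T\!\int w|Du|_{m-1}^2\,dx\,dt$. Since $1<\rho\le2$, the function $f$ is bounded, and
\begin{equation}\label{weight}
\jr^{-\rho}\les w\le\phi\les\jr w,\qquad |\nabla\phi|\le\frac\phi r,\qquad -\Delta\phi=-\frac{w'}r\ge\frac{w}{2r^2}.
\end{equation}
Our multiplier is
\[
X=X^\sigma\pa_\sigma+\phi=A\pt+f\pa_r+\phi,
\]
where $A$ is a large constant fixed in the proof below. Note that $|Xv|\les|Dv|$. Call $h=(h^{\mu\nu}(t,x))$ \emph{symmetric} if each $h^{\mu\nu}=h^{\nu\mu}$ is a symmetric $M\times M$ matrix. For such $h$, put
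\[
\Theta_h(v)=\tfrac12(X^\sigma\pa_\sigma h^{\mu\nu})\pa_\mu v\cdot\pa_\nu v-(\pa_\mu h^{\mu\nu})\pa_\nu v\cdot Xv .
\]

\begin{lemma}\label{LE}
Let $h$ be smooth and symmetric, with $\sup\jr|h|$ sufficiently small. If $\Box v=h^{\mu\nu}\pa_\mu\pa_\nu v+F$ on $[0,T]\times\R^3$, then
\[
E_1(v(T))+\int_0^T\!\!\int w|Dv|^2\,dx\,dt\les E_1(v(0))+\int_0^T\!\!\int|F\cdot Xv+\Theta_h(v)|\,dx\,dt .
\]
\end{lemma}

\begin{proof}
For symmetric $G$ let $q_G=G^{\mu\nu}\pa_\mu v\cdot\pa_\nu v$. The product rule and $\pa_\sigma X^\sigma=w+2\phi$ give
\begin{equation}\label{identity}
G^{\mu\nu}\pa_\mu\pa_\nu v\cdot Xv=\pa_\mu\cJ^\mu_G+\cK_G+\Theta_G(v),
\end{equation}
where
\begin{align*}
\cJ_G^\mu&=G^{\mu\nu}\pa_\nu v\cdot Xv-\tfrac12X^\mu q_G,\\
\cK_G&=\tfrac12wq_G-G^{i\nu}\pa_\nu v\cdot\big((\pa_iX^j)\pa_jv+(\pa_i\phi)v\big).
\end{align*}
These expressions are linear in $G$. Write $\Box=G_0^{\mu\nu}\pa_\mu\pa_\nu$ and take $G=G_0-h$. Integrating \eqref{identity}, we obtain
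\begin{equation}\label{integrated}
\Big[\int(\cJ^0_{G_0}-\cJ^0_h)\,dx\Big]_0^T+\int_0^T\!\!\int(\cK_{G_0}-\cK_h)\,dx\,dt=\int_0^T\!\!\int(F\cdot Xv+\Theta_h(v))\,dx\,dt.
\end{equation}
Near the origin $\phi=O(r^{-1/2})$ and $\nabla\phi=O(r^{-3/2})$, so no boundary term arises there, either here or below.

Put $e^I=\frac12(|\pt v^I|^2+c_I^2|\nabla v^I|^2)$. Then
\[
\cJ^0_{G_0}=A\sum_Ie^I+f\,\pt v\cdot(\pa_rv+v/r).
\]
By Hardy's inequality we can fix $A$ so that $\int\cJ_{G_0}^0\,dx$ is comparable to $E_1(v)$. The matrix $(\pa_iX^j)$ is symmetric, with eigenvalues $w,\phi,\phi$, and $\phi\ge w$. Hence
\[
\cK_{G_0}\ge\sum_I\Big(we^I+\tfrac12c_I^2\nabla\phi\cdot\nabla|v^I|^2\Big).
\]
An integration by parts and \eqref{weight} give $\int\cK_{G_0}\,dx\gtrsim\int w|Dv|^2\,dx$. Finally, by \eqref{weight},
\[
|\cJ^0_h|\les|h||Dv|^2,\qquad |\cK_h|\les|h|\,\phi\,|Dv|^2\les\jr|h|\,w|Dv|^2 .
\]
So the terms containing $h$ on the left of \eqref{integrated} can be absorbed.
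\end{proof}

\subsection{Weighted decay estimates}

\begin{lemma}\label{divcurl}
For $t\ge0$ and admissible $P$,
\[
\|\nabla Zv\|_{L^2}\les E_2^{1/2}(v)+t\|\Box v\|_{L^2},\qquad t\|Pv\|_{L^2}\les\de\|\nabla Zv\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Fix a component and drop its index. The vector field $V=t\nabla v+c^{-2}x\,\pt v$ satisfies
\[
c^2\operatorname{div}V=\pt Sv+2\pt v-t\Box v,\qquad c^2(\pa_iV_j-\pa_jV_i)=-\pt\Omega_{ij}v .
\]
The first bound follows, since $\|\nabla V\|_{L^2}^2=\|\operatorname{div}V\|_{L^2}^2+\|\operatorname{curl}V\|_{L^2}^2$.

The identity $t\nabla v=V-c^{-2}x\,\pt v$ and its gradient give
\[
t|\nabla v|\les\jr|Zv|,\qquad t|\nabla^2v|\les\jr|\nabla Zv|+|Zv| .
\]
As $\rho\ge1$, we get $t|Pv|\les\de(|\nabla Zv|+|Zv|/r)$. Hardy's inequality gives the second bound.
\end{proof}

From now on $m\in\{\eta,\ka\}$. The assumption $\ka\ge9$ is used through the inequality
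\begin{equation}\label{half}
\lfloor m/2\rfloor\le\eta-3 .
\end{equation}

\begin{proposition}\label{decay}
Let $u$ solve \eqref{pde}. If $\de$ and $E_\eta$ are sufficiently small, then
\[
\|\nabla Zu\|_{m-2,2}+\jt\|\pa u\|_{m-3,\infty}\les E_m^{1/2}.
\]
\end{proposition}

\begin{proof}
Call the two terms on the left $Y_m$ and $U_m$. The commutators $[\nabla,Z]$ are constant combinations of the $\pa_\mu$, so \eqref{sob} gives $\|Zu\|_{m-3,\infty}\les Y_m$. By \eqref{tr} and \eqref{wsob},
\[
U_m\les Y_m+E_m^{1/2}.
\]
For $|\al|\le m-2$, the quadratic terms in \eqref{commuted} are $O(|\pa u|_{\lfloor m/2\rfloor}|\pa u|_{m-1})$. Hence Lemma \ref{divcurl} and \eqref{half} give
\[
Y_m\les E_m^{1/2}+\de Y_m+U_\eta E_m^{1/2}.
\]
For small $\de$ we conclude that $Y_m+U_m\les(1+U_\eta)E_m^{1/2}$. The case $m=\eta$ shows that $U_\eta\les1$ when $E_\eta$ is small, and the proposition follows.
\end{proof}

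\section{Energy and local energy estimates}

Let $u$ solve \eqref{pde} on $[0,T]$, and let $\de$ and $\sup_{[0,T]}E_\eta$ be sufficiently small. For $|\al|\le m-1$ we apply Lemma \ref{LE} to $v=\Ga^\al u$, with $h=h_\gm+h_u$. Here $h_\gm$ is the principal part of $P_0$, and $h_u$ is defined by $Q(u,v)=h_u^{\mu\nu}\pa_\mu\pa_\nu v$. That is,
\[
h_\gm^{ij}=(g^{ij}-\de^{ij})\operatorname{diag}(c_I^2),\qquad h_\gm^{0\nu}=h_\gm^{\nu0}=0,\qquad (h_u^{\mu\nu})_{IK}=Q^{I,\lambda\mu\nu}_{JK}\pa_\lambda u^J .
\]
By \eqref{sym}, $h$ is symmetric. By \eqref{H} and \eqref{wsob}, $\jr|h|\les\de+E_\eta^{1/2}$. The source $F$ consists of the first order part of $P_0v$ and the two sums in \eqref{commuted}.

The linear terms of $F$ and the term $\Theta_{h_\gm}(v)$ contribute
\[
O\big(\de\jr^{-\rho}|Du|_{m-1}^2\big)=O\big(\de\,w|Du|_{m-1}^2\big)
\]
to $F\cdot Xv+\Theta_h(v)$. After summation over $\al$, this is absorbed by the left side. What remains are the cubic terms
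\begin{equation}\label{cubic}
\begin{gathered}
N_{\be\ga}(\Ga^\be u,\Ga^\ga u)\cdot Xv,\\
Q^{I,\lambda\mu\nu}_{JK}\,\pa_\mu\pa_\lambda u^J\,\pa_\nu v^K\,Xv^I,\qquad
X^\sigma Q^{I,\lambda\mu\nu}_{JK}\,\pa_\sigma\pa_\lambda u^J\,\pa_\mu v^K\,\pa_\nu v^I,
\end{gathered}
\end{equation}
the last two coming from $\Theta_{h_u}(v)$. Let $\cC_m(t)$ be the sum of the $L^1(\R^3)$ norms of all these terms, for $|\al|\le m-1$. We have shown that, with a constant $C_1\ge1$,
\begin{equation}\label{energy}
E_m(u(t))+LE_m(t)\le C_1E_m(u(0))+C_1\int_0^t\cC_m(\tau)\,d\tau,\qquad 0\le t\le T .
\end{equation}

\section{Proof of the theorem}

In the next two subsections we keep the assumptions of Section 3.

\subsection{Higher energy}

By Lemma \ref{comm}, every term in \eqref{cubic} is
\[
O\big(|\pa u|_{\lfloor m/2\rfloor}\,|\pa u|_{m-1}\,|Du|_{m-1}\big).
\]
By \eqref{half} and Proposition \ref{decay}, the first factor is $O(\jt^{-1}E_\eta^{1/2})$. Hence
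\begin{equation}\label{high}
\cC_m\les\jt^{-1}E_\eta^{1/2}E_m,\qquad m\in\{\eta,\ka\}.
\end{equation}

\subsection{Lower energy}

We claim that for $m=\eta$, every term in \eqref{cubic} is
\begin{equation}\label{claim}
O\big(\jt^{-1}\,|Zu|_{\eta-1}\,|\pa u|_{\eta-1}\,|Du|_{\eta-1}\big).
\end{equation}
Write $Xv=X^\sigma\pa_\sigma v+\phi v$. The terms containing $\phi v$ are $O(|\pa u|_{\eta-1}^2|v|/r)$. Applying \eqref{tr} to one factor $|\pa u|_{\eta-1}$ gives \eqref{claim} for them, because $|v|/r\le|Dv|$ and $|v|\le|Zv|$.

The other terms are sums of products of three factors, with bounded coefficients. Each factor is $\pa_\mu\Ga^\be u^I$ with $|\be|\le\eta-1$, or $\pa_\mu\pa_\nu\Ga^\be u^I$ with $|\be|\le\eta-2$. At a given point, replace these one at a time by $\xi^I_\mu\pt\Ga^\be u^I$ and $\xi_\mu^I\xi_\nu^I\pt^2\Ga^\be u^I$, respectively. By Lemma \ref{polar}, each replacement produces an error of size \eqref{claim}. After all three replacements the sum is zero. Indeed, at most one $\xi^I$ is nonzero, so only products with $I=J=K$ remain, and their sum contains one of the vanishing polynomials in \eqref{null} as a factor. This proves the claim.

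Since $\eta-1=\ka-3$, Proposition \ref{decay} and \eqref{sob} give
\[
\|Zu\|_{\eta-1,6}\les E_\ka^{1/2},\qquad
\|\pa u\|_{\eta-1,3}\le\|\pa u\|_{\eta-1,\infty}^{1/3}\|\pa u\|_{\eta-1,2}^{2/3}\les\jt^{-1/3}E_\ka^{1/2}.
\]
H\"older's inequality with exponents $6,3,2$ now turns \eqref{claim} into
\[
\cC_\eta\les\jt^{-4/3}E_\ka^{3/2}.
\]
We multiply the power $1/6$ of this bound by the power $5/6$ of \eqref{high} with $m=\eta$. The result is
\begin{equation}\label{low}
\cC_\eta\les\jt^{-19/18}E_\eta\,(E_\eta E_\ka)^{1/4}.
\end{equation}

\subsection{Conclusion of the proof}

Put $e_m=E_m(u(0))$. By \eqref{small}, $e_\eta<\ep^2$ and $e_\eta e_\ka<\ep^2$. We may assume that $e_\eta>0$.

\medskip\noindent\textbf{Smooth data.}
Suppose that $u_0,u_1\in C_0^\infty$. By \eqref{sym}, equation \eqref{pde} is a symmetric hyperbolic system for $\pa u$ as long as $\de$ and $|\pa u|$ are small. The classical local theory (\cite{Ka}, \cite[Chapter 16]{Ta}) gives a smooth local solution with finite speed of propagation. This solution continues as long as $\|\pa u\|_{L^\infty}$ stays below a fixed small constant and $\|\pa^2u\|_{L^\infty}$ stays bounded.

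Assume that $E_\eta\le4C_1e_\eta$ on $[0,T]$, as is true for small $T$. Then $E_\eta^{1/2}\les\ep$, so the preceding estimates apply if $\ep_0$ is small. By \eqref{energy}, \eqref{high} and Gronwall's inequality,
\[
E_\ka(u(t))+LE_\ka(t)\le C_1e_\ka(1+t)^{C\ep},\qquad 0\le t\le T.
\]
Inserting this in \eqref{low} and using \eqref{energy} again, we get
\[
E_\eta(u(t))+LE_\eta(t)\le C_1e_\eta+Ce_\eta(e_\eta e_\ka)^{1/4}\int_0^\infty(1+\tau)^{-19/18+C\ep}\,d\tau\le2C_1e_\eta,
\]
provided that $\ep_0$ is small. This improves the assumption, so by continuity both bounds hold throughout the lifespan. Since $\|\pa u\|_{1,\infty}\les E_\eta^{1/2}\les\ep$, the solution is global, and \eqref{bounds} holds.

\medskip\noindent\textbf{General data.}
The remaining step is a routine approximation. By truncation, Hardy's inequality and mollification, we can choose $C_0^\infty$ data with $\pa u_n(0)\to\pa u(0)$ in $H_\Lambda^{\ka-1}$. The equation determines $\pt^j\pa u(0)\in H^{\ka-1-j}_\Lambda$ continuously from the data for $j\le\ka-1$. Hence $E_m(u_n(0))\to e_m$, and \eqref{small} holds for large $n$. The corresponding solutions $u_n$ are global and satisfy \eqref{bounds}.

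Consider two solutions with bounded first and second derivatives, one of which has small $|\pa u|$. Their difference $z$ satisfies $\Box z=h^{\mu\nu}\pa_\mu\pa_\nu z+O(|\pa z|)$, where $h$ is small, symmetric and Lipschitz. The usual energy inequality gives $\sup_{[0,T]}\|\pa z\|_{L^2}\le C_T\|\pa z(0)\|_{L^2}$. This proves uniqueness. It also shows that $\pa u_n$ converges in $C([0,T];L^2)$ and $u_n$ converges in $C([0,T];L^6)$, for every $T$. By the uniform bounds, the limit $u$ solves \eqref{pde}. By weak lower semicontinuity, it satisfies \eqref{bounds} for almost every $t$.

Finally, let $|\al|\le\ka-1$. By \eqref{commuted}, $\pa\Ga^\al u\in L^\infty([0,T];L^2)$ solves a linear symmetric hyperbolic system with Lipschitz coefficients and right side in $L^\infty([0,T];L^2)$. Any such solution belongs to $C([0,T];L^2)$, by Friedrichs' mollification argument; see \cite[Chapter 2]{BS}. Thus \eqref{bounds} holds for every $t$, and truncation and mollification show that $u\in\dot H^\ka_\Ga(T)$ for every $T$. This completes the proof of Theorem \ref{thm}. \qed

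\end{document}
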